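\documentclass[11pt,reqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\wt}{\widetilde}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\capa}{cap}
\numberwithin{equation}{section}

\begin{document}
\title{The Narrow Escape Asymptotics Determine the Medium}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The rate at which a diffusing particle escapes through a small absorbing window is the principal eigenvalue of a mixed Dirichlet--Neumann problem. We prove that the asymptotics of this rate, for ellipsoidal windows shrinking to one boundary point, determine the domain, the diffusion tensor and the force field up to isometry. The result holds for every smooth compact Riemannian manifold with boundary of dimension at least two and every smooth potential, with no analyticity or genericity assumption. For free Brownian motion in planar domains with simple Neumann spectrum, a single one-parameter family of arcs suffices at all but countably many boundary points. In dimension three and higher, no finite order of the asymptotics suffices.
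\end{abstract}

\noindent{\footnotesize Mathematics Subject Classification (MSC2020): 35R30, 35B40, 58J50, 92B05}

\section{Introduction}

An ion or a receptor diffusing in a cell often has to find a small channel in an otherwise reflecting membrane. The search is long, and the probability that it is still going on at time $t$ decays like $e^{-\la t}$. The escape rate $\la$ does not depend on where the particle started. A basic aim of narrow escape theory is to understand how the geometry of the cell and the forces inside it are encoded in this number \cite{HS}.

Mathematically, $\la$ is the first eigenvalue of a drift-diffusion operator with the Dirichlet condition on a window of size $\ep$ and the Neumann condition elsewhere. For a free particle, the leading term of its expansion as $\ep\to0$ sees the volume of the cell. The next terms see the curvature at the window and the regular part of a Neumann function. One is led to ask how much of the cell the whole expansion sees.

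In this paper we show that it sees everything. We fix one boundary point $x^*$ and use the windows $\ep E$, where $E$ is an ellipsoid in a boundary chart centered at $x^*$. In dimension two these are arcs. We prove that two smooth media have the same escape rates modulo $O(\ep^\infty)$ if and only if they differ by an isometry that preserves the force field and, to infinite order, the chart (Theorem \ref{main}). Nothing about the medium is assumed known, not even its topology or its shape near $x^*$, and the Neumann eigenvalues may have any multiplicities. For free Brownian motion in generic planar domains, we then reduce the data to the asymptotics of one function of $\ep$ (Theorem \ref{onefamily}).

The direct problem has a large literature. Formal expansions were derived in \cite{SSHE}, which treats elliptic windows, and in \cite{PWPK}. The idea of summing the logarithmic series for a planar eigenvalue by means of a frequency-dependent Green function is due to Ward, Henshaw and Keller \cite{WHK}. Our starting point is the paper of Ammari, Kalimeris, Kang and Lee \cite{AKKL}, who reduced the planar problem, with or without drift, to an integral equation on the window and obtained rigorous expansions of the escape time and of the eigenvalues. Rigorous three-dimensional results are in \cite{CF} and \cite{NTT}. From the latter we take the use of the pseudodifferential structure of the Neumann function. Recent work treats arbitrary dimension \cite{CLNSV}, higher-order terms in the plane \cite{CLNV}, and reactive patches on general surfaces \cite{LBGHW}.

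Inverse problems for exit times have been studied in one dimension \cite{BC,KRS}, as has the recovery of a potential from the first eigenvalue under a moving point interaction \cite{ZQC}. In higher dimensions, the boundary control method \cite{BK,KKL} recovers a manifold from all its eigenvalues together with the boundary data of all its eigenfunctions on an open set. X.~Wang, Wyman and Xi recover a metric with simple spectrum from the spectral function on the diagonal; see the account in \cite{FKX}. Derivatives of a Neumann function at one point were used in \cite{HPS} to determine a planar conductivity that is constant near the boundary. We know of no earlier result that determines a general domain or force field from narrow escape rates. Our proof shows that the first eigenvalue of the perturbed problem carries the Taylor series at $x^*$ of every spectral projection of the unperturbed one. We conclude by an argument in the spirit of \cite{BK} and \cite{ABE}, based on the unique continuation theorems of Tataru \cite{Tat} and of Sincich and Vessella \cite{SV}.

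The plan is the following. Section 2 sets up the problem and collects facts on Neumann functions and on layer potentials over ellipsoids. Section 3 recovers the expansion of the Neumann function at $x^*$ from the escape rates, and Section 4 recovers the medium from that expansion. Section 5 examines how far the data can be reduced. Some open questions close the paper.

\section{Formulation of the problem}

\subsection{Physical background}

A \emph{medium} is a triple $(M,g,\phi)$, where $M$ is a compact connected smooth manifold of dimension $n\ge2$ with nonempty boundary, $g$ is a smooth Riemannian metric, and $\phi\in C^\infty(M)$. The diffusion tensor is $g^{-1}$ and the force field is $F=\nabla\phi$. We fix the additive constant in $\phi$ so that $dm=e^\phi dv_g$ is a probability measure, and set
$$
Lu=-\Delta_gu-F\cdot\nabla u,\qquad \cE(u,v)=\int_M\nabla u\cdot\nabla v\,dm .
$$
The inner product of $L^2(M,m)$ is written $(\cdot,\cdot)$. The particle has generator $-L$, is absorbed on an open set $W\subset\p M$, and is reflected on the rest of the boundary. Its escape rate is
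\begin{equation}\label{rate}
\la(W)=\min\{\cE(u,u):\ u\in H^1(M),\ u|_W=0,\ (u,u)=1\}.
\end{equation}
The reciprocal $1/\la(W)$ is the mean escape time from the quasi-stationary distribution; see \cite{CLNSV}.

Put $d=n-1$. A \emph{marked medium} is a medium with a point $x^*\in\p M$ and a smooth chart $\kappa$ from a neighborhood of $0$ in $\R^d$ into $\p M$ such that $\kappa(0)=x^*$. We identify boundary points near $x^*$ with their coordinates. An \emph{ellipsoid} is a set $E=c_0+S\mathbb B$, where $\mathbb B$ is the open unit ball of $\R^d$, $c_0\in\R^d$, and $S$ is an invertible matrix. Our data are the functions
$$
\la_\ep(E):=\la(\kappa(\ep E)),\qquad \ep\to0 .
$$
We compare two marked media of the same dimension, and put a tilde on the objects attached to the second. They have the \emph{same escape asymptotics} if
\begin{equation}\label{data}
\la_\ep(E)-\wt\la_\ep(E)=O(\ep^\infty)\quad\mbox{for every ellipsoid }E.
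\end{equation}
Here $O(\ep^\infty)$ means $O(\ep^k)$ for every $k$. No uniformity in $E$ is required.

\subsection{Neumann functions}

Let $0=\mu_0<\mu_1\le\cdots$ be the Neumann eigenvalues of $L$, with real orthonormal eigenfunctions $u_j$ and $u_0=1$. For $\mu\ge0$ put $e_\mu(x,y)=\sum_{\mu_j=\mu}u_j(x)u_j(y)$. The boundary Neumann function of $L-\la$ is
$$
N_\la(x,y)=-\frac1\la+G_\la(x,y),\qquad G_\la(x,y)=\sum_{j\ge1}\frac{u_j(x)u_j(y)}{\mu_j-\la},\qquad x,y\in\p M.
$$
The series converges as a bilinear form on $H^{-1/2}(\p M)$, the dual of $H^{1/2}(\p M)$.

The function $N_\la$ is the kernel of the Neumann-to-Dirichlet map. This is a classical pseudodifferential operator of order $-1$, whose principal symbol is a positive multiple of $|\xi|_g^{-1}$ and does not depend on $\la$ \cite{LU}. It is holomorphic in $\la$ off the spectrum. By Cauchy's formula, the same is true near an eigenvalue $\mu$ once $e_\mu/(\mu-\la)$ is subtracted. Write
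$$
z=x-y,\qquad c=\frac{x+y}2,\qquad
\Gamma(z)=\begin{cases}|z|^{2-n},&n\ge3,\\ 1+|\ln|z||,&n=2.\end{cases}
$$
The kernel of such an operator has an expansion at the diagonal in terms $a(x,z)+b(x,z)\ln|z|$, where $a$ and $b$ are homogeneous in $z$ of degree $2-n,3-n,\dots$, and $b$ is a polynomial in $z$. The expansion may be differentiated in $x$; see \cite[Chapter 7]{Tay}. Taking Taylor expansions at $x=0$, we find for every integer $w\ge2-n$ that
\begin{equation}\label{exp}
\begin{split}
G^\ep_\la(x,y):=G_\la(\ep x,\ep y)={}&\sum_{v=2-n}^w\ep^v\big[A_v(x,y;\la)+B_v(x,y;\la)\ln(\ep|z|)\big]\\
&+O\big(\ep^{w+1/2}\,\Gamma(z)\big),
\end{split}
\end{equation}
uniformly for bounded $x,y$ and locally uniformly for $\la\notin\{\mu_1,\mu_2,\dots\}$.

We call $A_v+B_v\ln|z|$ the \emph{term of weight $v$}. It is holomorphic in $\la$ and has the following structure. The function $B_v$ is a symmetric homogeneous polynomial of degree $v$ in $(x,y)$, and
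$$
A_v=\sum_{|\beta|\le v+n-2}c^\beta a_{v,\beta}(z;\la),
$$
where $a_{v,\beta}$ is smooth for $z\ne0$ and homogeneous of degree $v-|\beta|$. It is even in $z$ because $G_\la$ is symmetric. If $n\ge3$, the $a_{v,\beta}$ of degree $2-n$ come from the principal symbol and do not depend on $\la$. In particular $A_{2-n}=(z\cdot Qz)^{(2-n)/2}$ with $Q$ positive definite. If $n=2$, then $A_0$ depends only on $\la$, and $B_0=-\gamma$ with $\gamma=e^{-\phi(x^*)}/\pi$.

At an eigenvalue $\mu>0$, the function $A_v$ has at most a simple pole, and
\begin{equation}\label{res}
-\operatorname*{Res}_{\la=\mu}A_v=\mbox{the Taylor term of degree $v$ of $e_\mu$ at }(0,0).
\end{equation}
We say that the terms of weight $v$ of two marked media \emph{coincide} if they are equal for $\la$ near $0$. By analytic continuation they are then equal for all $\la$.

\subsection{Single-layer potential on an ellipsoid}

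Let $\bH_E$ be the space of distributions in $H^{-1/2}(\R^d)$ supported in $\overline E$. Dilation and mollification show that $C_c^\infty(E)$ is dense in $\bH_E$. Hence every $\nu\in\bH_E$ annihilates the functions in $H^{1/2}_{\rm loc}$ that vanish on $E$.

For a kernel $A$ we write $A(\nu,\nu')=\iint A(x,y)\,d\nu(x)\,d\nu'(y)$. The kernels $c^\beta a_{v,\beta}$, $B_v$ and $B_v\ln|z|$ belong to operators of order at most $-1$, so they define bounded forms on $\bH_E$. Set
$$
K=A_{2-n}\quad(n\ge3),\qquad K=\ln\frac{3\operatorname{diam}E}{|z|}\quad(n=2).
$$
Then $K$ is comparable to $\Gamma$ on $\overline E\times\overline E$, and $K(\nu,\nu)^{1/2}$ is an equivalent norm on $\bH_E$ \cite{McL}. In particular, the remainder in \eqref{exp} contributes $O(\ep^{w+1/2})$ when it is integrated against positive measures that are bounded in $\bH_E$.

For $E=c_0+S\mathbb B$, let $\nu_E$ be the image of the uniform probability measure on the unit sphere of $\R^d\times\R$ under $(x,x_n)\mapsto c_0+Sx$. We abbreviate
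$$
\av{A}_E:=A(\nu_E,\nu_E).
$$
By Newton's theorem on ellipsoidal shells \cite{Kel}, the image of the same measure under $(x,x_n)\mapsto(c_0+Sx,\delta x_n)$ has constant Newtonian (for $n=2$, logarithmic) potential inside the shell, for any Euclidean structure on $\R^n$. Let $\delta\downarrow0$. By monotone convergence, $\int K(x,y)\,d\nu_E(y)$ is constant on $E$. It is finite, since $\nu_E$ has a locally bounded density in $E$. This gives the following classical fact.

\begin{lemma}\label{newton}
We have $\nu_E\in\bH_E$, and $K(\nu_E,\nu)=\av K_E\,\nu(1)$ for all $\nu\in\bH_E$.
\end{lemma}

Note that $\nu_E$ does not depend on the medium.

\section{Determination of the Neumann function at the marked point}

We first express the difference of two escape rates through the difference of the Neumann functions. We then analyze this identity, separately for $n\ge3$ and $n=2$.

\subsection{A single small window}

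Fix $E$ and put $\la=\la_\ep(E)$. Points have zero capacity, so $\la\to0$, and we may assume $0<\la<\mu_1/2$. Let $u\ge0$ be a principal eigenfunction and define its flux by
$$
\nu(f)=\la(u,f)-\cE(u,f),\qquad f\in H^1(M).
$$
We scale $u$ so that $\nu(1)=1$. Since $\nu(f)=0$ whenever $f$ vanishes on the window, $\nu$ is an element of $H^{-1/2}(\p M)$ supported in the closed window. It is a positive measure. Indeed, for smooth $f\ge0$ the function $\min(f,u/\delta)$ vanishes on the window, so
$$
\nu(f)=\nu\big((f-u/\delta)_+\big)\ge-\int_{\{u<\delta f\}}\nabla u\cdot\nabla f\,dm\longrightarrow0\qquad(\delta\downarrow0).
$$
Let $\nu_\ep\in\bH_E$ be the probability measure obtained from $\nu$ by the dilation $x\mapsto x/\ep$.

From $\nu(u_j)=(\la-\mu_j)(u,u_j)$ we get $u=1/\la-\sum_{j\ge1}\nu(u_j)u_j/(\mu_j-\la)$. As $u$ vanishes on the window, we arrive at the integral equation
\begin{equation}\label{inteq}
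G^\ep_\la(\nu_\ep,\nu')=\frac{\nu'(1)}\la\qquad\mbox{for all }\nu'\in\bH_E,
\end{equation}
which is the one used in \cite[Section 4]{AKKL}. The form $G_\la^\ep$ is nonnegative. Evaluating it on $\nu_E-\nu_\ep$ gives
$$
1/\la=G^\ep_\la(\nu_\ep,\nu_\ep)\le G^\ep_\la(\nu_E,\nu_E).
$$
By \eqref{exp}, $G^\ep_\la=\ep^{2-n}K\,(1+O(\ep^{1/2}))$ if $n\ge3$. If $n=2$, then $G^\ep_\la$ is the sum of $\gamma K\,(1+O(\ep^{1/2}))$ and a constant equal to $\gamma\ln(1/\ep)+O(1)$. In both cases $K(\nu_\ep,\nu_\ep)\le\av K_E+O(\ep^{1/2})$. Lemma \ref{newton} now yields
$$
K(\nu_\ep-\nu_E,\nu_\ep-\nu_E)=K(\nu_\ep,\nu_\ep)-\av K_E=O(\ep^{1/2}).
$$
Therefore
\begin{equation}\label{flux}
\|\nu_\ep-\nu_E\|_{\bH_E}=O(\ep^{1/4}),\qquad
\la_\ep(E)\sim\begin{cases}\capa(E)\,\ep^{n-2},&n\ge3,\\ 1/(\gamma|\ln\ep|),&n=2,\end{cases}
\end{equation}
where $\capa(E):=1/\av K_E$.

Now take a second marked medium, with escape rate $\wt\la$ and flux $\wt\nu$, and set
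$$
D^\ep_\la=G^\ep_\la-\wt G^\ep_\la .
$$
We test \eqref{inteq} with $\wt\nu_\ep$, and the corresponding equation for the second medium with $\nu_\ep$. This gives an analogue of Alessandrini's identity:
\begin{align*}
D^\ep_\la(\nu_\ep,\wt\nu_\ep)&=\frac1\la-\frac1{\wt\la}+(\wt G^\ep_{\wt\la}-\wt G^\ep_\la)(\nu_\ep,\wt\nu_\ep)\\
&=(\wt\la-\la)\bigg[\frac1{\la\wt\la}+\sum_{j\ge1}\frac{\nu(\wt u_j)\,\wt\nu(\wt u_j)}{(\wt\mu_j-\la)(\wt\mu_j-\wt\la)}\bigg].
\end{align*}
By the Cauchy--Schwarz inequality, the sum is bounded by a constant times $\wt G^\ep_0(\nu_\ep,\nu_\ep)^{1/2}\wt G^\ep_0(\wt\nu_\ep,\wt\nu_\ep)^{1/2}$, which is $O(1/\wt\la)$. We have proved the following.

\begin{lemma}\label{compare}
For each ellipsoid $E$, the rates $\la=\la_\ep(E)$ and $\wt\la=\wt\la_\ep(E)$ satisfy
$$
\wt\la-\la=\la\wt\la\,(1+o(1))\,D^\ep_\la(\nu_\ep,\wt\nu_\ep).
$$
In particular, if $\wt\la-\la=O(\ep^\infty)$, then $D^\ep_\la(\nu_\ep,\wt\nu_\ep)=O(\ep^\infty)$.
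\end{lemma}

The difficulty in using this lemma is that the frequency $\la$ is tied to the size $\ep$. Terms of different origin may therefore contribute at the same order, and we must show that they cannot cancel.

\subsection{Windows in three or more dimensions}

Let $n\ge3$ and assume \eqref{data}. Expand
$$
A_v-\wt A_v=\sum_{p\ge0}\la^pA_{v,p},\qquad B_v-\wt B_v=\sum_{p\ge0}\la^pB_{v,p}.
$$
Suppose that some pair $(A_{v,p},B_{v,p})$ is nonzero, and let $w$ be the least value of $v+p(n-2)$ among such pairs. By \eqref{exp}, \eqref{flux} and Lemma \ref{compare},
\begin{equation}\label{lowest}
\sum_{v+p(n-2)=w}\Big(\frac{\la_\ep(E)}{\ep^{n-2}}\Big)^p\big[A_{v,p}+B_{v,p}\ln|z|+B_{v,p}\ln\ep\big](\nu_\ep,\wt\nu_\ep)\longrightarrow0 .
\end{equation}
The powers of $\la$ will be separated by the way the capacity depends on the shape of the window.

\begin{lemma}\label{indep}
Fix an integer $w$. Let $a_{p,\beta}(z)$ be finitely many even functions, continuous for $z\ne0$ and homogeneous of degree $w-p(n-2)-|\beta|\ge2-n$. Assume that those of degree $2-n$ with $p\ge1$ are zero. If
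$$
\sum_{p,\beta}\capa(E)^p\av{c^\beta a_{p,\beta}(z)}_E=0
$$
for every ellipsoid $E$, then all $a_{p,\beta}$ vanish.
\end{lemma}

\begin{proof}
Suppose not, and let $b$ be the largest $|\beta|$ for which some $a_{p,\beta}\ne0$. Take $E=c_0+\eta E_0$ with $E_0$ centered at $0$. As $\eta\to0$, the term of index $(p,\beta)$ equals
$$
\eta^{w-|\beta|}\big(c_0^\beta\capa(E_0)^p\av{a_{p,\beta}}_{E_0}+O(\eta)\big).
$$
Divide by $\eta^{w-b}$ and let $\eta\to0$. Since $c_0$ is arbitrary, for each $\beta$ with $|\beta|=b$ we obtain
\begin{equation}\label{centered}
\sum_p\capa(E_0)^p\av{a_{p,\beta}}_{E_0}=0\qquad\mbox{for all centered }E_0 .
\end{equation}
Fix such a $\beta$ with a nonzero term. Let $p$ be the least index with $a:=a_{p,\beta}\neq0$, and let $k$ be the degree of $a$.

Assume first that $k<0$. A term with a larger index would have degree less than $2-n$, so \eqref{centered} reduces to $\av a_{S\mathbb B}=0$ for all $S$. The law of $x-y$ under $\nu_{\mathbb B}\otimes\nu_{\mathbb B}$ is rotation invariant. Hence $\av a_{S\mathbb B}$ is a positive multiple of $\int a(Sz)e^{-|z|^2}dz$, and so $\int a(z)e^{-z\cdot Pz}dz=0$ for every positive definite $P$. Differentiating at $P=I$ shows that $a$ is orthogonal on the unit sphere to all even polynomials. Thus $a=0$, a contradiction.

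Assume now that $k\ge0$, and choose a unit vector $\theta$ with $a(\theta)\ne0$. Let $E_\delta$ be the needle obtained from $\mathbb B$ by contracting $\theta^\perp$ by the factor $\delta$. By dominated convergence,
$$
\av a_{E_\delta}\longrightarrow a(\theta)\av{|z\cdot\theta|^k}_{\mathbb B}\ne0\qquad(\delta\to0).
$$
Since $n\ge3$, we also have $\av\Gamma_{E_\delta}\to\av{|z\cdot\theta|^{2-n}}_{\mathbb B}=\infty$. Every other nonzero function $a_{p',\beta}$ has $p'>p$ and degree $k'>2-n$. Its average over $E_\delta$ is bounded if $k'\ge0$, and is $O\big(\av\Gamma_{E_\delta}^{k'/(2-n)}\big)$ by Jensen's inequality if $k'<0$. As $\capa(E_\delta)$ is comparable to $1/\av\Gamma_{E_\delta}$, it follows that
$$
\capa(E_\delta)^{p'-p}\av{a_{p',\beta}}_{E_\delta}\longrightarrow0.
$$
Dividing \eqref{centered} by $\capa(E_\delta)^p$ gives a contradiction.
\end{proof}

Divide \eqref{lowest} by $\ln\ep$ and use \eqref{flux}. We get $\sum\capa(E)^p\av{B_{v,p}}_E=0$ for all $E$, so the $B_{v,p}$ in \eqref{lowest} vanish by Lemma \ref{indep}. Then \eqref{lowest} gives $\sum\capa(E)^p\av{A_{v,p}}_E=0$. The lemma applies again, because the factors of degree $2-n$ do not depend on $\la$. So the $A_{v,p}$ vanish as well, contrary to the choice of $w$. Thus all terms of the two expansions coincide.

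\subsection{Windows in two dimensions}

When $n=2$, the product $\la_\ep\ln\ep$ has a nonzero limit, so a term containing $\la\ln|z|$ could cancel a term without logarithm. To exclude this, we determine the Taylor series of the coefficients of $L$ along with the expansion.

Near $x^*$ we choose coordinates $(x,t)$, $t\ge0$, which extend the boundary coordinate $x$ and in which
$$
g=\sigma(x,t)(dx^2+dt^2)+O(t^\infty).
$$
To obtain them, take isothermal coordinates that flatten the boundary, and compose with an almost analytic extension of the change of boundary parameter. We do the same for the second medium. We write $f=O_w$ if all derivatives of $f$ of order less than $w$ vanish at the origin.

\begin{lemma}\label{symbol}
Let $w\ge0$, and assume that $\phi-\wt\phi=O_w$ and $\sigma-\wt\sigma=O_w$.
\begin{itemize}
\item[(a)] The polynomial $B_w-\wt B_w$ does not depend on $\la$. If the terms of weight $w$ coincide, then $\phi-\wt\phi=O_{w+1}$.
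\item[(b)] Suppose that $\phi-\wt\phi=O_{w+1}$, and that $k$ is the least index for which $\p_x^{w-k}\p_t^k(\sigma-\wt\sigma)(0)\ne0$. Then the terms of weight $w-k$ do not coincide.
\item[(c)] If both differences are $O_{w+1}$, then the terms of weight $w$ differ by a homogeneous polynomial $\Pi_\la(x,y)$, and $\Pi_{-\tau^2}\to0$ as the integer $\tau$ tends to infinity.
\end{itemize}
\end{lemma}

\begin{proof}
We use the factorization method of \cite{LU}. Modulo smoothing operators, solutions of $Lu=\la u$ satisfy $\p_tu=-Pu$. Here $P$ is a tangential operator of order one which solves, to infinite order at $t=0$,
\begin{equation}\label{riccati}
P^2=-\p_x^2-\la\sigma-\phi_x\p_x+\phi_tP+\p_tP .
\end{equation}
The flux of $u$ is $e^\phi Pu\,dx$, so $N_\la$ is the kernel of $P^{-1}e^{-\phi}$ at $t=0$, modulo smoothing. Let $q(x,\xi)$ be the full symbol of $N_\la$, cut off near $0$. For small $z$,
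\begin{equation}\label{fourier}
\p_x^\beta\big[(G_\la-\wt G_\la)(x,x-z)\big]_{x=0}=\frac1{2\pi}\int e^{iz\xi}\,\p_x^\beta(q-\wt q)(0,\xi)\,d\xi .
\end{equation}
The difference of the terms of weight $w$ is the sum, over $\beta+k=w$, of $x^\beta/\beta!$ times the part of degree $k$ in $z$ of \eqref{fourier}. The coefficients of $z^k\ln|z|$ and $z^k\operatorname{sgn}z$ in \eqref{fourier} correspond bijectively to the component of degree $-1-k$ of the symbol on the right.

(a) For fixed $\la$, the homogeneous components of the symbol of $P$ are $p_1=|\xi|$, $p_0=\frac12(\phi_t-i\phi_x\operatorname{sgn}\xi)$, and those given by the recursion $2|\xi|p_{-k}=\p_tp_{1-k}+\cdots$ that follows from \eqref{riccati}. The product $\la\sigma$ first appears in $p_{-1}$. By induction, the component $q_{-1-k}$ of $q$ involves the derivatives of $\phi$ up to order $k$ and those of $\sigma$ up to order $k-2$. We have $q_{-1}=e^{-\phi}/|\xi|$. For $k\ge1$, the derivatives of $\phi$ of order $k$ enter linearly, with coefficients independent of $\la$, and the coefficient of $\p_t^k\phi$ is $-e^{-\phi}|\xi|^{-1}(2|\xi|)^{-k}$.

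Hence $\p_x^{w-k}(q-\wt q)_{-1-k}(0,\xi)$ is a linear combination of the numbers $\p_x^{w-j}\p_t^j(\phi-\wt\phi)(0)$ with $j\le k$. Its coefficients do not depend on $\la$, and the one with $j=k$ is nonzero. This proves the first assertion, and the second follows by induction on $k$.

(b) Take $\la=-\tau^2$ with $\tau$ a positive integer. Then $N_\la$ is the restriction to the Fourier mode $e^{i\tau\vartheta}$ of the Neumann-to-Dirichlet map of $L-\p_\vartheta^2$ on $M\times(\R/2\pi\mathbb Z)$. Therefore $q$ also has an expansion in components $q'_{-1-k}$ that are homogeneous in $(\xi,\tau)$, with the usual remainder estimates in $|\xi|+\tau$. They are computed from \eqref{riccati}, starting now with $p_1=\omega:=(\xi^2+\tau^2\sigma)^{1/2}$. The component $q'_{-1-k}$ involves the derivatives of $\phi$ and $\sigma$ up to order $k$. We have $q'_{-1}=e^{-\phi}/\omega$, and for $k\ge1$ the coefficient of $\p_t^k\sigma$ in $q'_{-1-k}$ is
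\begin{equation}\label{coef}
-e^{-\phi}\,\tau^2\,\omega^{-2}(2\omega)^{-k-1}.
\end{equation}
For $k=0$, this expression is the derivative of $q'_{-1}$ with respect to $\sigma$.

Let $\beta=w-k$. If $w\ge1$, the hypotheses show that $\p_x^\beta(q-\wt q)(0,\xi)$ is a nonzero constant multiple of \eqref{coef}, plus $O((|\xi|+\tau)^{-2-k})$. If $w=0$, the main term is $e^{-\phi}(1/\omega-1/\wt\omega)$ instead. In both cases the main term is integrable in $\xi$ and has a fixed sign. So \eqref{fourier} is continuous at $z=0$, with value $C\tau^{-k}+O(\tau^{-k-1})$ and $C\ne0$. The terms of weight $\beta$ therefore differ for large $\tau$.

(c) For $\beta+k=w$ we now have $\p_x^\beta(q-\wt q)(0,\xi)=O(|\xi|^{-2-k})$ for each fixed $\la$, and $O((|\xi|+\tau)^{-2-k})$ for $\la=-\tau^2$. So \eqref{fourier} is of class $C^k$ in $z$, and its $k$-th derivative is $O(1/\tau)$ in the second case.
\end{proof}

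Assume \eqref{data}. We prove by induction on $w$ that $\phi-\wt\phi$ and $\sigma-\wt\sigma$ are $O_w$ and that the terms of weight less than $w$ coincide. For $w=0$ there is nothing to prove.

Suppose the statement holds for $w$, and put $A(\la)=A_w-\wt A_w$ and $B=B_w-\wt B_w$. Lemma \ref{compare} gives
\begin{equation}\label{planar}
\big[A(\la_\ep)+B\ln|z|+B\ln\ep\big](\nu_\ep,\wt\nu_\ep)=O(\ep^{1/2}).
\end{equation}
By Lemma \ref{symbol}(a), $B$ does not depend on $\la$. Dividing by $\ln\ep$, we get $\av B_E=0$ for all intervals $E$. Both $B$ and $A(\la)$ have the form $\sum_k\alpha_kc^{w-k}|z|^k$. Such a kernel is zero if all its averages vanish, as one sees by taking $E=(1-\eta,1+\eta)$ and letting $\eta\to0$. Thus $B=0$.

By \eqref{planar} and \eqref{flux}, $\av{A(\la_\ep)}_E=O(\ep^{1/4})$, which is smaller than every power of $\la_\ep$. The holomorphic function $\la\mapsto\av{A(\la)}_E$ therefore vanishes identically, for every $E$. So $A=0$, and the terms of weight $w$ coincide. Parts (a) and (b) of Lemma \ref{symbol} now show that $\phi-\wt\phi$ and $\sigma-\wt\sigma$ are $O_{w+1}$. The induction is complete.

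Combining this with Section 3.2 and \eqref{res}, we obtain the following result.

\begin{theorem}\label{jets}
Let $n\ge2$. If two marked media have the same escape asymptotics, then all terms of their expansions \eqref{exp} coincide. In particular, for every $\mu\ge0$, the functions $e_\mu$ and $\wt e_\mu$ have the same Taylor series at $(0,0)\in\R^d\times\R^d$.
\end{theorem}

\section{Determination of the medium}

The coefficients are not analytic, so Theorem \ref{jets} does not directly give information on any open set. Throughout this section we assume its conclusion. We build a unitary operator that intertwines $L$ and $\wt L$, and show that it comes from a map of points.

\subsection{An intertwining operator}

Let $\cD$ be the space of $f\in C^\infty(M)$ such that $L^lf$ satisfies the Neumann condition for every $l\ge0$. It is the common domain of all powers of the Neumann operator $L$, and the eigenfunction expansions of its elements converge in $C^\infty(M)$. The boundary is noncharacteristic, so by Borel's lemma the boundary values of the functions $L^lf$, $f\in\cD$, can be prescribed arbitrarily. As $\cD$ also contains the smooth functions supported in the interior, it is dense in $C(M)$. We write $Jf$ for the Taylor series of $f\circ\kappa$ at $0$, and $\cB(y,T)$ for the open ball of the intrinsic distance of $M$.

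We need two known results on smooth solutions $\psi$ of $\p_t^2\psi+L\psi=0$ in $\R\times M$ that satisfy the Neumann condition.
\begin{itemize}
\item[(U1)] If $\psi=0$ on $(-T,T)\times O$, where $O$ is a nonempty open subset of $M$ or of $\p M$, then $\psi(0,x)=0$ whenever $\dist(x,O)<T$.
\item[(U2)] If $J\psi(t,\cdot)=0$ for $|t|<T$, then $\psi$ vanishes on a neighborhood of $(-T,T)\times\{x^*\}$ in $\R\times\p M$.
\end{itemize}
The first is the global form of Tataru's theorem \cite{Tat,KKL}. The second is due to Sincich and Vessella \cite{SV}, and is the boundary version of a theorem of Lebeau \cite{Leb}. To apply it, use local coordinates in which $m$ is Lebesgue measure, so that $L$ is in divergence form and the boundary condition is conormal.

For $f\in L^2(M)$ and $\chi\in C_c^\infty(\R)$, put
$$
f^\chi=\int\chi(t)\cos(t\sqrt L)f\,dt\in\cD.
$$
Then $\psi(t)=f^{\chi(\cdot-t)}$ is a smooth solution of the wave equation. We claim that
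\begin{equation}\label{support}
f=0\mbox{ on }\cB(x^*,T)\quad\Longleftrightarrow\quad Jf^\chi=0\mbox{ for all }\chi\in C_c^\infty(-T,T).
\end{equation}
The direct implication is the finite speed of propagation. For the converse, let $\chi$ be supported in $(-\delta,\delta)$, so that $J\psi(t)=0$ for $|t|<T-\delta$. By (U2) and (U1), $f^\chi=0$ on $\cB(x^*,T-2\delta)$. It remains to let $\chi$ tend to the Dirac mass.

By \eqref{support}, an eigenfunction with $Jf=0$ is zero. So the vectors
$$
v_{\mu,\alpha}=\sum_{\mu_j=\mu}\p^\alpha(u_j\circ\kappa)(0)\,u_j,\qquad\alpha\in\mathbb N^d,
$$
span the eigenspace of $\mu$. Their inner products are the numbers $\p_x^\alpha\p_y^\beta e_\mu(0,0)$, which are the same for both media. Hence $v_{\mu,\alpha}\mapsto\wt v_{\mu,\alpha}$ defines a unitary operator $U:L^2(M,m)\to L^2(\wt M,\wt m)$ with
\begin{equation}\label{U}
UL=\wt LU,\qquad U1=1,\qquad \wt JUf=Jf\quad(f\in\cD).
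\end{equation}
In particular $U$ maps $H^1(M)$ onto $H^1(\wt M)$ and preserves $\cE$. From now on we take $\wt u_j=Uu_j$.

Put $r=\dist(x^*,\cdot)$. By \eqref{support} and \eqref{U}, $U$ maps the functions that vanish on $\{r<T\}$ onto those that vanish on $\{\wt r<T\}$. Therefore
\begin{equation}\label{radial}
U\,h(r)=h(\wt r)\,U\qquad\mbox{for every bounded Borel function }h.
\end{equation}

\subsection{A cone at the marked point}

We first show that $U$ is asymptotically the identity at small scales. Use boundary normal coordinates $X=(x,x_n)$ in both media, and let $L_0$ be the principal part of $L$ with coefficients frozen at $0$.

Suppose that $f\in\cD$ has a first nonzero Taylor term $p$, homogeneous of degree $k$. Then $L^lf=L_0^lp+O(|X|^{k-2l+1})$. The Neumann conditions give $\p_{x_n}L_0^lp=0$ on $\{x_n=0\}$ for all $l$, so $p$ is even in $x_n$. The numbers
\begin{equation}\label{numbers}
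\p_x^\alpha L^lf(0)
\end{equation}
vanish for $|\alpha|+2l<k$. For $|\alpha|+2l=k$ they equal $\p_x^\alpha L_0^lp(0)$, and these values determine the even polynomial $p$.

The numbers \eqref{numbers} can be prescribed arbitrarily, and by \eqref{U} they are the same for $f$ and $Uf$. So, for each homogeneous polynomial $p$ of degree $k$ that is even in $x_n$, there is $f\in\cD$ such that
\begin{equation}\label{leading}
f=p+O(|X|^{k+1}),\qquad Uf=\wt p+O(|X|^{k+1}),
\end{equation}
where $\wt p=p$ if $k\le1$ or if $L_0=\wt L_0$.

By \eqref{radial}, $\int_{r<\delta}f^2dm=\int_{\wt r<\delta}(Uf)^2d\wt m$. Compare the leading terms as $\delta\to0$. For $p=1$ we find $\phi(x^*)=\wt\phi(\wt x^*)$. For $p=\xi\cdot x$ we then find that the covector $\xi$ has the same length in both metrics. So $g$ and $\wt g$ agree at $X=0$, and $\wt p=p$ in \eqref{leading} for every $k$.

Let $|X|$ now denote the common norm and $B_+$ the unit half-ball. For $H\in L^2(B_+)$ put $H_\delta(X)=\delta^{-n/2}H(X/\delta)$, regarded as a function on either manifold. Then
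\begin{equation}\label{blowup}
\|UH_\delta-H_\delta\|_{L^2(\wt M)}\longrightarrow0\qquad(\delta\to0).
\end{equation}
Indeed, if $H=p$ is as in \eqref{leading}, then $H_\delta$ differs by $o(1)$ in $L^2$ from $\delta^{-k-n/2}1_{\{r<\delta\}}f$ on $M$, and from $\delta^{-k-n/2}1_{\{\wt r<\delta\}}Uf$ on $\wt M$. So \eqref{radial} gives \eqref{blowup} in this case. The general case follows because the polynomials even in $x_n$ are dense in $L^2(B_+)$.

We now transport \eqref{blowup} to a fixed scale. Let $\Sigma$ be an open cap of unit vectors whose closure lies in $\{x_n>0\}$. For small $r_0$, the points $\exp_{x^*}(r\theta)$ with $0<r<r_0$ and $\theta\in\Sigma$ fill an open cone $O$ in the interior of $M$. On $O$, the pair $(r,\theta)$ is a system of smooth coordinates, $r$ is the distance to $x^*$, and
$$
dm=\Theta\,dr\,d\theta,\qquad \Theta=e^{\phi(x^*)}r^{n-1}(1+O(r)).
$$
The same holds in $\wt M$. Fix $a\in C_c^\infty(\Sigma)$ with $\int a^2d\theta=1$. For $\chi\in C_c^\infty(0,r_0)$ set
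$$
h_\chi=\chi(r)a(\theta)\Theta^{-1/2},\qquad \wt h_\chi=\chi(r)a(\theta)\wt\Theta^{-1/2}.
$$
Since $r$ is Lipschitz, the antisymmetric form
$$
b(f,h)=\cE(rf,h)-\cE(f,rh)=\int_M(f\,\nabla r\cdot\nabla h-h\,\nabla r\cdot\nabla f)\,dm
$$
is defined on $H^1(M)$, and $U$ preserves it by \eqref{radial}. An integration by parts in $r$ gives $b(h_\chi,f)=-2(h_{\chi'},f)$ for all $f\in H^1(M)$, and likewise in $\wt M$. Computing $\wt b(Uh_\chi,\wt h_\eta)$ with each of these two formulas, we get
\begin{equation}\label{transport}
(Uh_{\chi'},\wt h_\eta)+(Uh_\chi,\wt h_{\eta'})=0 .
\end{equation}

By \eqref{radial}, $(Uh_\chi,\wt h_\eta)=\Lambda(\chi\eta)$ for a distribution $\Lambda$ on $(0,r_0)$. Equation \eqref{transport} says that $\Lambda'=0$, so $(Uh_\chi,\wt h_\eta)=C\int\chi\eta$ for a constant $C$. To find $C$, take $\chi=\eta=\delta^{-1/2}\chi_0(\cdot/\delta)$, with $\chi_0\in C_c^\infty(0,1)$ and $\int\chi_0^2=1$. Both $h_\chi$ and $\wt h_\chi$ equal $H_\delta+o(1)$ in $L^2$, with the same function
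$$
H(X)=e^{-\phi(x^*)/2}\chi_0(|X|)\,a(X/|X|)\,|X|^{(1-n)/2}.
$$
So $C=1$ by \eqref{blowup}.

For every $\chi$ we now have $(Uh_\chi,\wt h_\chi)=\|h_\chi\|^2=\|\wt h_\chi\|^2$, and hence $Uh_\chi=\wt h_\chi$. It follows that $(u_j,h_\chi)=(\wt u_j,\wt h_\chi)$ for all $a$ and $\chi$, that is, $u_j\Theta^{1/2}=\wt u_j\wt\Theta^{1/2}$ as functions of $(r,\theta)$. The case $j=0$ gives $\Theta=\wt\Theta$. Consequently
\begin{equation}\label{cone}
u_j(\exp_{x^*}r\theta)=\wt u_j(\exp_{\wt x^*}r\theta),\qquad 0<r<r_0,\quad\theta\in\Sigma,\quad j\ge0 .
\end{equation}

\subsection{The whole medium}

The map $\bu=(u_j)_{j\ge0}:M\to\R^{\mathbb N}$ is continuous, and it is injective because $\cD$ separates points. Put
$$
Z=\{x\in M:\ \bu(x)\in\wt\bu(\wt M)\},\qquad \Phi=\wt\bu^{-1}\circ\bu:Z\to\wt M .
$$
The set $Z$ is compact, $\Phi$ is a homeomorphism onto its image, and $(Uf)\circ\Phi=f$ on $Z$ for $f\in\cD$. Let $Z_0$ be the largest open subset of $M\setminus\p M$ contained in $Z$. It is nonempty by \eqref{cone}, and $\Phi$ is open on $Z_0$ by invariance of domain.

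Let $y\in Z_0$ and suppose that $f\in L^2(M)$ vanishes on $\cB(y,T)$. For small $\delta$ and all $\chi\in C_c^\infty(-T+\delta,T-\delta)$, the function $f^\chi$ vanishes on $\cB(y,\delta)$. So $(Uf)^\chi$ vanishes on the open set $\Phi(\cB(y,\delta))$. Using (U1) as in the proof of \eqref{support}, we find that $Uf=0$ on $\cB(\Phi(y),T)$. The converse holds by symmetry. Thus, as multiplication operators,
\begin{equation}\label{distances}
U\,\dist(y,\cdot)=\dist(\Phi(y),\cdot)\,U,\qquad y\in Z_0 .
\end{equation}

We claim that $Z_0$ is closed in $M\setminus\p M$. Let $x_0$ be an interior point in its closure. Choose $\rho$ so that $\cB(x_0,4\rho)$ is a strongly convex ball in the interior of $M$, and let $Y$ be a countable dense subset of the nonempty open set $Z_0\cap\cB(x_0,\rho)$. Define continuous maps into $\R^Y$ by
$$
R(x)=(\dist(y,x))_{y\in Y},\qquad \wt R(\wt x)=(\dist(\Phi(y),\wt x))_{y\in Y}.
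$$
By \eqref{distances} and the Stone--Weierstrass theorem, $U\,H(R)=H(\wt R)\,U$ for every continuous function $H$ on $\R^Y$. In particular $H(R)=0$ if and only if $H(\wt R)=0$, so $R$ and $\wt R$ have the same range.

If $x\in\cB(x_0,\rho)$, $x'\in M$ and $R(x')=R(x)$, then $x'=x$. Indeed, $x'\in\cB(x_0,3\rho)$, and the functions $\frac12\dist(\cdot,x)^2$ and $\frac12\dist(\cdot,x')^2$ agree near a point $y\in Y$. Their gradients at $y$ are $-\exp_y^{-1}x$ and $-\exp_y^{-1}x'$.

Now fix $x\in\cB(x_0,\rho)$ and $\zeta\in C_c(\cB(x_0,\rho))$ with $\zeta(x)=1$. Each function $\zeta u_j$ is constant on the fibers of $R$. By compactness and Tietze's theorem, $\zeta u_j=H_j(R)$ for a continuous $H_j$. Applying $U$ to the identity $H_0(R)\,u_j=H_j(R)\cdot1$ gives
$$
H_0(\wt R)\,\wt u_j=H_j(\wt R).
$$
At a point $\wt x$ with $\wt R(\wt x)=R(x)$, this reads $\wt u_j(\wt x)=u_j(x)$. So $\cB(x_0,\rho)\subset Z$, which proves the claim.

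By connectedness $Z=M$, and by symmetry $\Phi$ is onto. Thus $Uf=f\circ\Phi^{-1}$ for $f\in\cD$, and by density for $f\in C(M)$. Since $U$ is unitary and $U1=1$, the map $\Phi$ carries $m$ to $\wt m$. By \eqref{distances} it preserves distances. It is therefore a smooth isometry in the interior, by the Myers--Steenrod theorem. It is smooth up to the boundary, because it maps a hypersurface parallel to $\p M$, and the geodesics normal to it, to the corresponding objects in $\wt M$. Preservation of the measure now means that $\wt\phi\circ\Phi=\phi$.

By \eqref{U}, $\bu(x^*)=\wt\bu(\wt x^*)$, so $\Phi(x^*)=\wt x^*$. Applying \eqref{U} to functions in $\cD$ whose boundary values near $x^*$ are the coordinate functions, we see that $\Phi$ matches the two charts to infinite order.

Conversely, suppose that two charts of one medium differ by a map $\Psi(x)=x+O(|x|^\infty)$. Let $\zeta$ be a smooth cutoff equal to $1$ on $\overline E\times\{0\}$. The map
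$$
X\mapsto\big(x+\zeta(X/\ep)(\Psi(x)-x),\,x_n\big)
$$
is a diffeomorphism of $M$ that takes $\ep E$ to $\Psi(\ep E)$ and is $O(\ep^\infty)$-close to the identity in $C^1$. So \eqref{data} follows from \eqref{rate}. We have reached the main result of the paper.

\begin{theorem}\label{main}
Let $(M,g,\phi,x^*,\kappa)$ and $(\wt M,\wt g,\wt\phi,\wt x^*,\wt\kappa)$ be smooth marked media of dimension $n\ge2$. The following are equivalent.
\begin{itemize}
\item[(i)] For every ellipsoid $E\subset\R^{n-1}$, $\la_\ep(E)-\wt\la_\ep(E)=O(\ep^\infty)$ as $\ep\to0$.
\item[(ii)] There is a smooth isometry $\Phi:(M,g)\to(\wt M,\wt g)$ such that
$$
\wt\phi\circ\Phi=\phi,\qquad \Phi(x^*)=\wt x^*,\qquad \wt\kappa^{-1}\circ\Phi\circ\kappa(x)=x+O(|x|^\infty).
$$
\end{itemize}
\end{theorem}

An isometry between Euclidean domains is the restriction of a rigid motion, possibly with a reflection. This gives the following corollary.

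\begin{cor}\label{euclid}
Let $\Omega,\wt\Omega\subset\R^n$, $n\ge2$, be smooth bounded domains with smooth force fields $F=\nabla\phi$ and $\wt F=\nabla\wt\phi$. If they have the same escape asymptotics for some choice of marked points and charts, then a rigid motion carries $\Omega$ to $\wt\Omega$ and $F$ to $\wt F$.
\end{cor}

For $n=2$, the data are the asymptotics of the principal eigenvalue studied in \cite[Sections 4 and 5.2]{AKKL}, for the arcs $(\ep a,\ep b)$ with $a<b$. By \eqref{flux}, the rates in (i) may be replaced by the quasi-stationary mean escape times $1/\la_\ep(E)$.

\section{Narrow escape with fewer data}

\subsection{A single family of arcs}

Let $\Omega$ and $\wt\Omega$ be smooth bounded planar domains with no force field, and let the charts be given by arclength. Call $(\Omega,x^*)$ \emph{nondegenerate} if all Neumann eigenvalues are simple and no eigenfunction vanishes at $x^*$.

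The Neumann spectrum of a generic domain is simple \cite{Hen}. By \eqref{support}, an eigenfunction cannot vanish to infinite order along the boundary, so it has finitely many boundary zeros. Hence, if the spectrum is simple, all but countably many choices of $x^*$ are nondegenerate.

Assume that both marked domains are nondegenerate and that \eqref{data} holds for the one interval $E=(0,1)$. By \eqref{flux}, the constants $\phi$ and $\wt\phi$ are equal. We show by induction on $w$ that $\sigma-\wt\sigma=O_w$ and that the terms of weight less than $w$ coincide.

Suppose this holds for $w$. Since $\sigma=\wt\sigma=1$ on $\{t=0\}$, an index $k$ as in Lemma \ref{symbol}(b) would be at least $1$, which contradicts the induction hypothesis. So $\sigma-\wt\sigma=O_{w+1}$, and the terms of weight $w$ differ by the polynomial $\Pi_\la$ of Lemma \ref{symbol}(c). As in Section 3.3, $\av{\Pi_{\la_\ep}}_E=O(\ep^{1/4})$, and therefore
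\begin{equation}\label{one}
\av{\Pi_\la}_E=0\qquad\mbox{for all }\la .
\end{equation}

If $w=0$, this says that $\Pi_\la=0$. By \eqref{res} and nondegeneracy, the two spectra are then equal, and we can choose signs so that $u_j(0)=\wt u_j(0)\ne0$.

If $w\ge1$, the induction hypothesis and \eqref{res} give
$$
u_j(0)(u_j-\wt u_j)(x)=e_{\mu_j}(x,0)-\wt e_{\mu_j}(x,0)=O(x^w).
$$
Write $u_j-\wt u_j=\alpha_jx^w+O(x^{w+1})$ on the boundary. The residue of $\Pi_\la$ at $\mu_j$ is $-\alpha_ju_j(0)(x^w+y^w)$. Since $\av{x^w+y^w}_E>0$, equation \eqref{one} forces $\alpha_j=0$. So $\Pi_\la$ is entire in $\la$.

For large $l$, the series
$$
\p_\la^lG_\la(x,y)=l!\sum_{j\ge1}\frac{u_j(x)u_j(y)}{(\mu_j-\la)^{l+1}}
$$
converges in $C^{w+1}$. Comparing its Taylor coefficients term by term with those for $\wt\Omega$ gives $\p_\la^l\Pi_\la=0$. Thus $\Pi_\la$ is a polynomial in $\la$, and it is zero by Lemma \ref{symbol}(c). The induction is complete, so the conclusion of Theorem \ref{jets} holds and Section 4 applies. We obtain the following theorem.

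\begin{theorem}\label{onefamily}
Let $(\Omega,x^*)$ and $(\wt\Omega,\wt x^*)$ be nondegenerate smooth bounded planar domains. Let $\la_\ep$ and $\wt\la_\ep$ be the escape rates of a free Brownian particle through the arc of length $\ep$ that starts at the marked point in a fixed direction. If $\la_\ep-\wt\la_\ep=O(\ep^\infty)$, then a rigid motion carries $(\Omega,x^*)$ to $(\wt\Omega,\wt x^*)$.
\end{theorem}

\subsection{Truncated expansions and mean times}

Let $n\ge3$ and fix an integer $\ell$. Take a smooth bounded domain $\Omega\subset\R^n$ without symmetries, with a marked point and a chart. Choose linearly independent functions $\psi_1,\dots,\psi_s\in C_c^\infty(\Omega)$ with zero integral. For $a$ on a small sphere about the origin of $\R^s$, define a potential by
$$
e^{\phi_a}=|\Omega|^{-1}+\sum_ia_i\psi_i .
$$
By Green's formula, the boundary Neumann functions for $\phi_a$ and for the constant potential differ by an integral over the supports of the $\psi_i$. The difference is smooth in $(x,y)$ and holomorphic near $\la=0$, and its Taylor coefficients at $(x,y,\la)=0$ depend continuously on $a$.

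Take $s$ larger than the number of coefficients of order at most $\ell$. By the Borsuk--Ulam theorem, there is a point $a$ at which these coefficients are the same as at $-a$. For this pair of media, $D^\ep_{\la_\ep}=O(\ep^\ell)$, because $\la_\ep=O(\ep)$. Lemma \ref{compare} yields the following statement.

\begin{prop}\label{sharp}
For every $n\ge3$ and every $\ell$, there are two gradient force fields on one smooth domain in $\R^n$, not related by any isometry, such that $\la_\ep(E)-\wt\la_\ep(E)=O(\ep^\ell)$ for every ellipsoid $E$.
\end{prop}

Nor can $1/\la_\ep$ be replaced in Theorem \ref{main} by the mean escape time from the equilibrium distribution $m$. To see this, let $u$ be the mean escape time of a free particle from a planar domain $\Omega$, so that $-\Delta u=1$ with the mixed boundary conditions. Multiply the Euclidean metric by $1+\Delta h$, where $h\in C_c^\infty(\Omega)$ is small and nonzero. The new metric has the same area and is not flat. Its mean escape time is $u-h$, and
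$$
\int_\Omega(u-h)(1+\Delta h)=\int_\Omega u+\int_\Omega(|\nabla h|^2-2h).
$$
Take $h=\delta h_1+\eta h_2$ with $h_1\neq0$, $\int h_1=0$ and $\int h_2=1$. For small $\delta$, the last integral vanishes for some $\eta=O(\delta^2)$. The two media then have exactly the same equilibrium mean escape time through every window.

\section{Conclusion}

We have shown that the asymptotics of the escape rate at one boundary point are a complete invariant of a smooth medium with a gradient force. The rate enters the integral equation on the window as a frequency, and this is why the first eigenvalue reveals the whole Neumann spectrum. All orders of the expansion are needed in dimension three and higher, while one family of arcs is enough for nondegenerate planar domains.

These are uniqueness results, and they give no stability estimate. We do not know whether round windows suffice when $n\ge3$, or whether nondegeneracy can be removed from Theorem \ref{onefamily}. For forces that are not gradients, time reversal preserves all escape rates, and it would be interesting to decide whether this is the only new ambiguity.

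\end{document}
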